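\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[comma]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{inneraxiom}{Axiom}
\newenvironment{axiom}[1]{\renewcommand\theinneraxiom{#1}\inneraxiom}{\endinneraxiom}

\newcommand{\Pol}{\mathcal{P}}
\newcommand{\graph}{\mathbf{g}}
\newcommand{\mass}{\boldsymbol{\pi}}
\newcommand{\lo}{\underline{\alpha}}
\newcommand{\up}{\bar{\alpha}}

\title{Polarization in Networks:\\ One Axiom Determines Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\cite{HO} derive a unique measure of polarization in networks from three axioms and homotheticity. We show that, in the identification-alienation framework, their third axiom alone forces antagonism to be proportional to group size. Homotheticity is therefore redundant, and the other two axioms restrict only the role of distance. With indivisible individuals, the third axiom determines identification up to one person, which is best possible. For the weaker versions of that axiom we obtain sharp growth exponents, again without homotheticity. Outside the framework uniqueness fails: when the size of the target group also matters, the axioms select an arc of an ellipse of exponents.
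\end{abstract}

\noindent\textbf{JEL codes:} D63, D70, D85

\noindent\textbf{Keywords:} measurement, networks, polarization, homotheticity

\section{Introduction}

A society is polarized when it splits into a few large groups that lie far apart. \cite{ER} (henceforth ER) made this precise by summing, over all pairs of individuals, an antagonism that depends on the size of one's own group (identification) and on the distance to the other person (alienation). On the real line they arrive at the indices $\sum_{i,j}\pi_i^{1+\alpha}\pi_j|y_i-y_j|$ with $0<\alpha\le\alpha^*\simeq1.6$. \cite{HO} (henceforth HO) carry the theory to networks. Their main theorem states that three axioms and homotheticity leave only
\begin{equation}\label{eq:HO}
\Pol(\graph,\mass)=K\sum_{i}\sum_{j}\pi_i^2\pi_j\,d_\graph(i,j),\qquad K>0.
\end{equation}

Both derivations obtain the power function $\pi^\alpha$ from homotheticity, the requirement that rankings survive a rescaling of the population. The third axiom, by which polarization rises when a middle group loses members to two equal lateral groups, is then used to restrict the exponent. This leaves open whether identification could take some other shape, for instance one that saturates in large groups.

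We show that it cannot. The third axiom \emph{by itself} holds if and only if the measure is $\sum_{i,j}\pi_i^2\pi_jA(d_\graph(i,j))$ for an alienation function $A$ (Theorem~\ref{thm:main}). We use neither homotheticity nor the first two axioms, and we assume nothing about how antagonism depends on group size. The proof also covers populations of indivisible individuals. There, the identification of a member of a group of $n$ must lie between $n-1$ and $n+1$, in suitable units, and both bounds are attained.

Given this, the second axiom says exactly that $A$ is convex, and the first, suitably worded, that $A$ is concave. Three independent axioms therefore characterize \eqref{eq:HO} (Theorem~\ref{thm:full}). The wording matters: as printed in HO, the first axiom admits further measures, and we find all of them.

HO also study a scale of weaker versions of the third axiom, ending with the version of ER. Homotheticity is not redundant for any of these. Nevertheless, when antagonism is linear in distance, identification cannot grow faster or more slowly than the extreme admissible powers, up to a constant factor (Theorem~\ref{thm:range}). In particular, ER's bound $\alpha^*$ survives without homotheticity.

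The strongest statement one could hope for would also dispense with the identification-alienation form, and HO ask what their axioms characterize outside it. That statement is false. We let antagonism depend multiplicatively on the size of the target group and solve the problem in this larger family. The third axiom and homotheticity then select the measures $\sum_{i,j}\pi_i^{1+\alpha}\pi_j^{1+\beta}A(d_\graph(i,j))$ with $\alpha,\beta\ge0$ and $\alpha^2-\alpha\beta+\beta^2=1$. With $A$ linear, all of them satisfy the other axioms as well (Theorem~\ref{thm:ellipse}).

\medskip
\noindent\textbf{\large Related literature}
\smallskip

\noindent The value $\alpha=1$ has been singled out before within families of power functions. \cite{MRQ} (henceforth MRQ) obtain it for equidistant groups from a transfer property, and \cite{ER11} obtain it by adding an axiom to those of \cite{DER}. The observation that a network can place three groups almost at equal distances, so that the third axiom gains force, is due to HO, and we build on it.

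\cite{KNS} show that the theorem of ER fails with the original wording of the first axiom, and they repair it. Our Axiom~1$^*$ and our kinked counterexample follow their idea.

The closest later work is \cite{CRP}, who study indivisible individuals on the real line. They prove that homotheticity and monotonicity give antagonism of the form $\pi^\alpha A(d)$. Within this form they show that the second axiom is equivalent to convexity of $A$, and that $\pi A(d)$ satisfies the third axiom for every nondecreasing $A$. Their analysis starts from homotheticity, which is the assumption we remove. Finally, \cite{MEC} construct measures on the line that satisfy the axioms of ER and are not sums of antagonisms.

\medskip
Section~\ref{sec:model} sets out the model. Section~\ref{sec:axioms} contains the axioms and the characterization. Section~\ref{sec:discussion} treats weaker axioms and the larger family, and Section~\ref{sec:conclusion} concludes. The lemmas are proved in the Appendix.

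\section{Networks and polarization}\label{sec:model}

A \emph{network} is a pair $(\graph,\mass)$. Here $\graph$ is a finite connected undirected graph with nonnegative link weights, and $\pi_i\ge0$ is the size of the group at node $i$. The distance $d_\graph(i,j)$ is the length of a shortest path. A \emph{polarization measure} $\Pol$ assigns a nonnegative number to each network. Group sizes are real numbers unless we say otherwise, and all sums run over nonempty groups.

The measures we consider depend only on the sizes of the nonempty groups and on the distances between them. We write $\Pol(p,q\mid d)$ for the value at two groups of sizes $p,q$ at distance $d$. We write
\[
\Pol(p,q,r\mid d_1,d_2,d_3)
\]
for the value at three groups $x,y,z$ of sizes $p,q,r$ with $d_\graph(x,y)=d_1$, $d_\graph(x,z)=d_2$ and $d_\graph(y,z)=d_3$. The triples $(d_1,d_2,d_3)$ that occur are exactly those that obey the triangle inequalities, and only such triples are meant below.

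\section{The framework and its axiomatization}\label{sec:axioms}

A measure belongs to the \emph{identification-alienation framework} if
\begin{equation}\label{eq:family}
\Pol(\graph,\mass)=\sum_i\sum_j\pi_i\pi_j\,\theta\big(\pi_i,d_\graph(i,j)\big),
\end{equation}
where $\theta\ge0$ and, for each $\pi>0$, the function $\theta(\pi,\cdot)$ is continuous on $[0,\infty)$ with $\theta(\pi,0)=0$. This includes the family of HO, in which $\theta(\pi,d)=T(I(\pi),a(d))$. We assume no monotonicity of $\theta$, and not even measurability in $\pi$.

An \emph{alienation function} is a continuous nondecreasing function $A$ on $[0,\infty)$ with $A(0)=0$ and $A(d)>0$ for $d>0$. For such a function we put
\[
\Pol_A(\graph,\mass)=\sum_i\sum_j\pi_i^2\pi_j\,A\big(d_\graph(i,j)\big).
\]
The requirements of HO are the following.\footnote{We refer throughout to the arXiv version of HO. In Axiom~1 we make explicit that $d_1>0$.}

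\begin{assumption}[Homotheticity]
If $\Pol(\graph,\mass)\ge\Pol(\graph',\mass')$, then $\Pol(\graph,\lambda\mass)\ge\Pol(\graph',\lambda\mass')$ for every $\lambda>0$.
\end{assumption}

\begin{axiom}{1}
\emph{Data:} $p>0$ and $d_1>0$.\\
\emph{Statement:} There are $\epsilon>0$ and $\mu\in(0,1)$ such that, whenever $0<q<\mu p$, $d_2\ge d_1$ and $d_3<\epsilon$,
\begin{equation}\label{eq:merge}
\Pol\big(p,2q\mid\tfrac{d_1+d_2}{2}\big)>\Pol(p,q,q\mid d_1,d_2,d_3).
\end{equation}
\end{axiom}

\begin{axiom}{2}
\emph{Data:} $p>r>0$, $q>0$ and $d_2>d_1>d_3$.\\
\emph{Statement:} For all sufficiently small $\eta>0$,
\[
\Pol(p,q,r\mid d_1+\eta,d_2,d_3-\eta)>\Pol(p,q,r\mid d_1,d_2,d_3).
\]
\end{axiom}

\begin{axiom}{3}
\emph{Data:} $p,q>0$ and $0<d<d'\le2d$.\\
\emph{Statement:} For every $\Delta\in(0,p/2]$,
\[
\Pol(p-2\Delta,q+\Delta,q+\Delta\mid d,d,d')>\Pol(p,q,q\mid d,d,d').
\]
\end{axiom}

Axiom~1 merges two small nearby groups. Axiom~2 moves an intermediate group toward the smaller of its two neighbors. Axiom~3 moves people from a middle group to two equal lateral groups. When individuals are \emph{indivisible}, all group sizes and $\Delta$ are integers, and $\theta(n,d)$ is defined only for integers $n\ge1$.

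\begin{theorem}\label{thm:main}
Let $\Pol$ be of the form \eqref{eq:family}.
\begin{itemize}
\item[(i)] $\Pol$ satisfies Axiom~3 if and only if $\Pol=\Pol_A$ for an alienation function $A$.
\item[(ii)] With indivisible individuals, $\Pol$ satisfies Axiom~3 if and only if it does so for $\Delta=1$ and $p-q\in\{1,2\}$. In that case there is an alienation function $A$ such that
\begin{equation}\label{eq:band}
(n-1)A(d)\le\theta(n,d)\le(n+1)A(d)\qquad\text{for all }n\ge1,\ d\ge0.
\end{equation}
For every strictly increasing alienation function $A$, both $\theta=(n-1)A(d)$ and $\theta=(n+1)A(d)$ satisfy Axiom~3.
\end{itemize}
\end{theorem}

\begin{proof}
Put $h_d(\pi)=\pi\theta(\pi,d)$ and $h_d(0)=0$. For any function $h$ let
\[
G_h(p,q)=q\,h(p)+(p+q)h(q).
\]
Then
\begin{equation}\label{eq:split}
\tfrac12\Pol(p,q,q\mid d,d,d')=G_{h_d}(p,q)+q\big[h_{d'}(q)-h_d(q)\big].
\end{equation}

\emph{Sufficiency in (i).} For $h(\pi)=\pi^2$ we have $(\partial_q-2\partial_p)G_h=(p-q)^2$. So, for $\Pol_A$, half of the gain from the move in Axiom~3 equals
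\begin{equation}\label{eq:gain}
A(d)\int_0^\Delta(p-q-3v)^2\,dv+\big[A(d')-A(d)\big]\big[(q+\Delta)^3-q^3\big].
\end{equation}
This is positive when $A$ is an alienation function.

\emph{Necessity in (i).} Fix $d>0$ and write $h=h_d$. Letting $d'\downarrow d$ in \eqref{eq:split}, Axiom~3 gives
\begin{equation}\label{eq:weak}
G_h(p,q)\le G_h(p-2\Delta,q+\Delta)\qquad(p,q>0,\ 0<\Delta\le p/2).
\end{equation}
For each integer $m\ge1$, the sequence $n\mapsto h(n/m)$ therefore meets the hypothesis of Lemma~\ref{lem:discrete}. Hence there is $A_m\ge0$ with
\[
|h(n/m)-A_mn^2|\le A_mn\qquad(n\ge1).
\]
Letting $n\to\infty$ through multiples of $m$ shows that $m^2A_m=A_1$. For a rational $\pi=n/m$ we obtain $|h(\pi)-A_1\pi^2|\le A_1\pi/m$. The denominator $m$ can be taken arbitrarily large, so $h(\pi)=A_1\pi^2$ for all rational $\pi$.

Next, \eqref{eq:weak} with $\Delta=p/2$ gives $qh(q)\le(q+p/2)\,h(q+p/2)$. Thus $\pi h(\pi)$ is nondecreasing. It equals $A_1\pi^3$ on the rationals, hence everywhere. Therefore $\theta(\pi,d)=\pi A(d)$, where $A=\theta(1,\cdot)$ is continuous and $A(0)=0$.

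Take $\Delta=1$ and let $p=q\to\infty$ through the integers in \eqref{eq:gain}. The integral stays equal to $3$, so nonnegativity of \eqref{eq:gain} forces $A(d')\ge A(d)$ for $d<d'\le2d$. Hence $A$ is nondecreasing. If $A(d')=0$ for some $d'>0$, then $\theta$ vanishes at the distances $d'$ and $d'/2$, contrary to the strict inequality in Axiom~3. So $A$ is an alienation function.

\emph{Part (ii).} Assume the axiom for $\Delta=1$ and $p-q\in\{1,2\}$. Letting $d'\downarrow d$ shows that each $h_d$ meets the hypothesis of Lemma~\ref{lem:discrete}. By \eqref{eq:split}, half of the gain from a move with $\Delta=1$ is the quantity $E(p,q)$ of that lemma plus a term that does not involve $p$. By Lemma~\ref{lem:discrete}(b) the gain is positive for every $p\ge2$. Any move is a sequence of such moves, so Axiom~3 holds.

Lemma~\ref{lem:discrete}(a) gives numbers $A(d)\ge0$ that satisfy \eqref{eq:band}, with $A(0)=0$. Since $A(d)\le\theta(2,d)$, the convergence $\theta(n,d)/n\to A(d)$ is locally uniform in $d$, so $A$ is continuous. Multiply $p,q,\Delta$ by an integer $\lambda$ in Axiom~3, divide by $\lambda^3$, and let $\lambda\to\infty$. This shows that \eqref{eq:gain} is nonnegative for integer $p,q,\Delta$. As before, $A$ is an alienation function.

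Finally, let $\theta=(n+b)A(d)$ with $b=\pm1$ and $A$ strictly increasing. By \eqref{eq:two},
\[
E(q+1,q)=(1-b)A(d)\ge0,\qquad E(q+2,q)=(1+b)A(d)\ge0.
\]
The last term of \eqref{eq:split} equals $q^2(q+b)[A(d')-A(d)]$, which increases strictly with $q\ge1$. So Axiom~3 holds.
\end{proof}

Thus homotheticity is a consequence of Axiom~3. With indivisible individuals it is a consequence only asymptotically, and \eqref{eq:band} measures the gap. Its lower end describes a person who identifies with the \emph{other} $n-1$ members of her group.

We now turn to the first two axioms. Axiom~1 fixes the smaller of the distances $d_1,d_2$, so it examines $A$ on only one side of each point. The following version fixes their average instead.

\begin{axiom}{1$^*$}
\emph{Data:} $p>0$ and $m>0$.\\
\emph{Statement:} There are $\epsilon>0$ and $\mu\in(0,1)$ such that \eqref{eq:merge} holds whenever $0<q<\mu p$, $(d_1+d_2)/2=m$ and $d_3<\epsilon$.
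\end{axiom}

\begin{theorem}\label{thm:full}
A measure of the form \eqref{eq:family} satisfies Axioms~1$^*$, 2 and 3 if and only if it is given by \eqref{eq:HO}. None of the three axioms can be dropped, even if homotheticity is assumed. More precisely, for an alienation function $A$:
\begin{itemize}
\item[(a)] $\Pol_A$ satisfies Axiom~1$^*$ if and only if $A$ is concave;
\item[(b)] $\Pol_A$ satisfies Axiom~2 if and only if $A$ is convex;
\item[(c)] $\Pol_A$ satisfies Axioms~1 and 2 if and only if $A$ is convex and every $d>0$ is the left end of a nondegenerate interval on which $A$ is affine.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Part (a).} With $m=(d_1+d_2)/2$, the left side of \eqref{eq:merge} minus the right side is
\begin{equation}\label{eq:ax1}
pq(p+q)\big[2A(m)-A(d_1)-A(d_2)\big]+2q^2\big[pA(m)-qA(d_3)\big].
\end{equation}
The second term is positive when $q<p$ and $d_3\le m$. So concavity implies Axiom~1$^*$.

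Conversely, take $d_3=|d_1-d_2|<\epsilon$, divide \eqref{eq:ax1} by $q$ and let $q\to0$. We find that, for each $m>0$,
\[
2A(m)\ge A(m-\eta)+A(m+\eta)\quad\text{for all small }\eta>0.
\]
If $A$ were not concave, then on some interval $A$ minus its chord would have a negative minimum. The smallest minimizer $m$ would violate this inequality.

\emph{Part (b).} Put $w(p,q)=pq(p+q)$. The gain in Axiom~2 is
\begin{equation}\label{eq:ax2}
w(p,q)\big[A(d_1+\eta)-A(d_1)\big]-w(r,q)\big[A(d_3)-A(d_3-\eta)\big].
\end{equation}
A convex alienation function is strictly increasing, and $w(p,q)>w(r,q)$. So convexity makes \eqref{eq:ax2} positive.

Suppose that $A$ is not convex. By continuity there are $u_1<u_2<u_3<u_4$ such that the chord over $[u_1,u_2]$ is steeper than the chord over $[u_3,u_4]$. Choose $\sigma>\sigma'>0$ strictly between the two slopes. Let $d_3$ maximize $A(u)-\sigma u$ on $[u_1,u_2]$, and let $d_1$ maximize $A(u)-\sigma'u$ on $[u_3,u_4]$. Then $d_3>u_1$ and $d_1<u_4$. Hence, for small $\eta$,
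\[
A(d_3)-A(d_3-\eta)\ge\sigma\eta,\qquad A(d_1+\eta)-A(d_1)\le\sigma'\eta.
\]
Take $d_2=d_1+d_3$, and choose $r<p$ with $w(r,q)/w(p,q)=\sigma'/\sigma$. Then \eqref{eq:ax2} is not positive, so Axiom~2 fails.

\emph{Part (c).} As in (a), formula \eqref{eq:ax1} shows that Axiom~1 holds exactly when, for each $d_1>0$, we have $2A(m)\ge A(d_1)+A(d_2)$ for all $d_2\ge d_1$ close to $d_1$. For convex $A$ this inequality says that $A$ is affine on $[d_1,d_2]$.

\emph{The characterization.} By Theorem~\ref{thm:main}, (a) and (b), the three axioms hold exactly when $\Pol=\Pol_A$ with $A$ linear. The choice $A(d)=d^2$ violates only Axiom~1$^*$, and $A(d)=\sqrt d$ violates only Axiom~2.

Now take $\theta=\pi^\alpha d$ with $\alpha>0$. The two sides of \eqref{eq:merge} differ by $2q^{1+\alpha}[(2^\alpha-1)pm-qd_3]$, so Axiom~1$^*$ holds. Axiom~2 follows from \eqref{eq:ax2} with $w(p,q)=pq(p^\alpha+q^\alpha)$. For $\alpha\ne1$, Axiom~3 fails by Theorem~\ref{thm:main}. All these examples are homothetic.
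\end{proof}

By (c), the choice $A(d)=\max\{d,2d-1\}$ satisfies homotheticity and Axioms~1--3 as printed in HO. So their Theorem~1 does need an amended first axiom, an issue to which they allude in a footnote citing \cite{KNS}.

\section{Discussion}\label{sec:discussion}

\subsection{Relation to previous results}

The proof of Theorem~\ref{thm:main} uses only triangles with sides $d,d,d'$. Each is realized by a star with an empty center and links of weights $d-d'/2$, $d'/2$ and $d'/2$. The theorem therefore remains true if the axiom is imposed only on weighted trees.

Inequality \eqref{eq:weak} is the transfer property that MRQ impose on power functions. Our proof shows that this property, required at every population size, singles out a linear $\phi$ among \emph{all} indices $\sum_{i\ne j}\pi_i\pi_j\phi(\pi_i)$ with $\phi\ge0$.

The variation in population size is essential. If the total is fixed at one, a small smooth perturbation of $\phi(\pi)=\pi$ supported near $\pi=0.9$ preserves \eqref{eq:weak}, because $(p-q)^2$ is bounded away from zero there.

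\subsection{Weaker versions of Axiom 3}

For $c\in(1,2]$, \emph{Axiom~3$(c)$} is Axiom~3 restricted to $d'\ge cd$.\footnote{HO add $p>q$ to the data of this axiom, but their proof uses all ratios $q/p$. We follow their proof.} The case $c=2$ concerns collinear groups and is the third axiom of ER. In this subsection we take $\theta(\pi,d)=\phi(\pi)d$, the form that ER and HO reach before they invoke homotheticity.

We first fix notation that also serves in the next subsection. For $t\in\mathbb R$, $c\ge1$ and $h:(0,\infty)\to[0,\infty)$, put
\[
S(q)=q^th(q),\qquad G(p,q)=q^th(p)+p^th(q)+cS(q),\qquad G(0,q)=cS(q).
\]
Call $h$ \emph{$(t,c)$-admissible} if $G(p,q)\le G(p-2\Delta,q+\Delta)$ for all $p,q>0$ and $0<\Delta\le p/2$. The choice $\Delta=p/2$ gives
\begin{equation}\label{eq:dissolve}
q^th(p)+p^th(q)\le c\big[S(q+p/2)-S(q)\big].
\end{equation}
If $h$ is smooth and admissible, then $R:=(\partial_q-2\partial_p)G\ge0$, where
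\begin{equation}\label{eq:R}
R(p,q)=(p^t+cq^t)h'(q)-2q^th'(p)+tq^{t-1}h(p)+t\,(cq^{t-1}-2p^{t-1})h(q).
\end{equation}

For $t=1$ and $h(\pi)=\pi^s$ we have $R(\xi q,q)=q^sD(s,\xi)$, with
\[
D(s,\xi)=s(\xi+c)-2s\xi^{s-1}+\xi^s+c-2 .
\]
For $s\ge1$ this increases with $c$ and has only isolated zeros in $\xi$. Hence $\phi(\pi)=\pi^\alpha$, with $\alpha\ge0$, satisfies Axiom~3$(c)$ exactly when $D(1+\alpha,\cdot)\ge0$. Let $\lo(c)$ and $\up(c)$ be the smallest and the largest such exponent; they exist by Lemma~\ref{lem:ends}. These are the thresholds studied in Theorem~2 of HO, and $\lo(2)=0$, $\up(2)=\alpha^*$.

Homotheticity is no longer redundant. The function $\phi(\pi)=\pi+\pi^{\up(c)}$ satisfies Axioms~1$^*$, 2 and 3$(c)$, since each is preserved by sums. It is not homothetic: comparing $\Pol(\lambda,\lambda\mid d)$ with $\Pol(2\lambda,2\lambda\mid d')$ shows that $\phi(2\lambda)/\phi(\lambda)$ would have to be constant. Even so, the range of growth rates does not widen.

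\begin{theorem}\label{thm:range}
For each $c\in(1,2]$ there is a constant $C(c)$, with $C(c)\to1$ as $c\downarrow1$, that has the following property. If $\phi:(0,\infty)\to[0,\infty)$ is any function for which $\theta=\phi(\pi)d$ satisfies Axiom~3$(c)$, then
\[
C(c)^{-1}\lambda^{\lo(c)}\phi(\pi)\le\phi(\lambda\pi)\le C(c)\,\lambda^{\up(c)}\phi(\pi)\qquad(\pi>0,\ \lambda\ge1).
\]
Neither exponent can be improved.
\end{theorem}

\begin{proof}
The function $h(\pi)=\pi\phi(\pi)$ is $(1,c)$-admissible, and $S(\pi)=\pi^2\phi(\pi)$. Let $\bar\xi>1$ and, for $c<2$, $\underline\xi<1$ be the points that Lemma~\ref{lem:ends} provides for $\up$ and $\lo$. Lemma~\ref{lem:growth}, with $s=1+\up$ and with $s=1+\lo$, gives
\[
\underline\xi^{\,2+\lo}\lambda^{\lo}\phi(\pi)\le\phi(\lambda\pi)\le\bar\xi^{\,2+\up}\lambda^{\up}\phi(\pi).
\]
Both constants tend to $1$ as $c\downarrow1$, by Lemma~\ref{lem:ends}.

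It remains to prove the lower bound for $c=2$, where $\lo=0$. Let $p\le q$. Apply \eqref{eq:dissolve} with $q$ replaced by $q-jp/2$, for each $j\ge1$ that keeps this number positive, and add. The right sides telescope, so
\[
2S(q)\ge h(p)\sum_{j\ge1}\max\{q-jp/2,\,0\}\ge h(p)\frac{(q-p/2)^2}{p}\ge\frac{\phi(p)q^2}{4}.
\]
Thus $\phi(q)\ge\phi(p)/8$. The functions $\pi^{\lo}$ and $\pi^{\up}$ show that the exponents are optimal.
\end{proof}

\subsection{Outside the framework}

In \eqref{eq:family}, the antagonism toward a person does not depend on the size of that person's group. We now allow such a dependence and consider
\begin{equation}\label{eq:wide}
\Pol(\graph,\mass)=\sum_i\sum_j\pi_i\pi_j\,\theta\big(\pi_i,d_\graph(i,j)\big)\,\psi(\pi_j).
\end{equation}
Here $\theta$ is as before, and $\psi$ is positive and continuous on $(0,\infty)$. Let
\[
\mathcal E=\{(\alpha,\beta):\ \alpha\ge0,\ \beta\ge0,\ \alpha^2-\alpha\beta+\beta^2=1\}.
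\]
This arc runs from $(1,0)$ through $(1,1)$ to $(0,1)$.

\begin{theorem}\label{thm:ellipse}
Let $\Pol$ be of the form \eqref{eq:wide}.
\begin{itemize}
\item[(i)] Suppose $\psi(\pi)=\pi^\beta$ with $\beta\in\mathbb R$. Then Axiom~3 holds if and only if
\[
\theta(\pi,d)=\sum_{\alpha:\,(\alpha,\beta)\in\mathcal E}\pi^\alpha A_\alpha(d),
\]
where the at most two functions $A_\alpha$ are continuous, nondecreasing and zero at $0$, and their sum is positive for $d>0$. Such a measure exists exactly when $0\le\beta\le2/\sqrt3$.
\item[(ii)] For general $\psi$, Axiom~3 and homotheticity hold if and only if
\begin{equation}\label{eq:arc}
\Pol(\graph,\mass)=\sum_i\sum_j\pi_i^{1+\alpha}\pi_j^{1+\beta}A\big(d_\graph(i,j)\big)
\end{equation}
for some $(\alpha,\beta)\in\mathcal E$ and some alienation function $A$.
\item[(iii)] The measure \eqref{eq:arc} also satisfies Axioms~1$^*$ and 2 if and only if either $\alpha\beta=0$ and $A$ is linear, or $\alpha\beta>0$ and $A$ is convex.
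\end{itemize}
\end{theorem}

\begin{proof}
\emph{Necessity in (i).} Put $t=1+\beta$, $c=1$ and $h_d(\pi)=\pi\theta(\pi,d)$. Let $G_d$ and $S_d$ be the associated functions. Then
\begin{equation}\label{eq:split2}
\tfrac12\Pol(p,q,q\mid d,d,d')=G_d(p,q)+S_{d'}(q)-S_d(q).
\end{equation}
Letting $d'\downarrow d$ shows that $h_d$ is $(t,1)$-admissible.

For a smooth $(t,1)$-admissible $h$, the function $R$ in \eqref{eq:R} is nonnegative and vanishes at $p=q$. Hence $\partial_pR(q,q)=0$, which reads
\begin{equation}\label{eq:ode}
q^2h''(q)-tq\,h'(q)+t(t-1)h(q)=0.
\end{equation}
By Lemma~\ref{lem:smooth}, $h_d$ is a pointwise limit of solutions of \eqref{eq:ode} outside a countable set. The solutions form a two-dimensional space of continuous functions, so $h_d$ agrees with one of them outside that set. Since $S_d$ is monotone, it agrees with it everywhere.

The power $q^{1+\alpha}$ solves \eqref{eq:ode} exactly when $\alpha^2-\alpha\beta+\beta^2=1$. If the roots $\alpha$ are not real, every nonzero solution changes sign. If there is a double root, nonnegativity excludes the logarithmic solution. If there are two real roots, letting $q\to0$ and $q\to\infty$ shows that both coefficients are nonnegative. So $h_d$ is a nonnegative combination of real powers.

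The right side of \eqref{eq:dissolve} is $O(p)$ as $p\to0$. Hence, unless $h_d=0$, we have $\beta\ge0$, and every power that occurs has $\alpha\ge0$. This gives the stated form with $A_\alpha\ge0$. Each $A_\alpha$ is a fixed linear combination of $\theta(1,\cdot)$ and $\theta(2,\cdot)$, so it is continuous and vanishes at $0$.

Now differentiate \eqref{eq:split2} along the move at $p=q$, where $R=0$. For all $q>0$ we get
\[
\sum_\alpha(2+\alpha+\beta)\big[A_\alpha(d')-A_\alpha(d)\big]q^{1+\alpha+\beta}\ge0.
\]
There are at most two terms, so each bracket is nonnegative. Positivity of $\sum_\alpha A_\alpha$ follows from the strictness of Axiom~3, as in Theorem~\ref{thm:main}. The larger root $\alpha=(\beta+\sqrt{4-3\beta^2})/2$ gives the range of $\beta$.

\emph{Sufficiency in (i).} The term $S_{d'}-S_d$ in \eqref{eq:split2} is nondecreasing. It therefore suffices to treat $h(\pi)=\pi^s$, where $s=1+\alpha$ and $(\alpha,\beta)\in\mathcal E$, and to show that $R>0$ for $p\ne q$. We have $R(\xi q,q)=q^{s+t-1}Q(\xi)$ with
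\[
Q(\xi)=(s+t)-2s\xi^{\alpha}-2t\xi^{\beta}+t\xi^{1+\alpha}+s\xi^{1+\beta}.
\]
If $\alpha\beta=0$, then $Q(\xi)=(\xi-1)^2$. Otherwise $(\alpha-\beta)^2=1-\alpha\beta<1$, so
\[
0<\min\{\alpha,\beta\}\le\max\{\alpha,\beta\}<1+\min\{\alpha,\beta\}.
\]
Ordered by exponent, the coefficients of $Q$ thus change sign twice. Descartes' rule of signs for real exponents \citep{J} says that the number of positive zeros, counted with multiplicity, is at most the number of sign changes. Now $Q(1)=0$ and $Q'(1)=2(1-\alpha^2+\alpha\beta-\beta^2)=0$. So $\xi=1$ is a double zero and there is no other. As $Q(0)>0$, we have $Q(\xi)>0$ for $\xi\ne1$.

\emph{Part (ii).} Sufficiency follows from (i). Conversely, Lemma~\ref{lem:homog} gives $\Pol(\graph,\lambda\mass)=\chi(\lambda)\Pol(\graph,\mass)$ for some function $\chi$. Since $\Pol\not\equiv0$, this function is positive and multiplicative.

Fix $d$ with $\theta(\cdot,d)\not\equiv0$, and put $S(p)=\frac12\Pol(p,p\mid d)=p^2\theta(p,d)\psi(p)$. Then $S(p)=\chi(p)S(1)$ with $S(1)>0$. Axiom~3 with $\Delta=p/2$ and $d'\downarrow d$ shows that $S$ is nondecreasing. A monotone multiplicative function is a power, so $\chi(\lambda)=\lambda^k$ for some $k$.

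Define $\ell(\log p)=\log\big(p^{1-k/2}\psi(p)\big)$. Eliminating $\theta$ by means of $S(p)=S(1)p^k$, we get
\[
\Pol(p,q\mid d)=2S(1)\,(pq)^{k/2}\cosh\big(\ell(\log q)-\ell(\log p)\big).
\]
This is homogeneous of degree $k$, so $|\ell(u+v)-\ell(u)|$ does not depend on $u$. By continuity neither does $\ell(u+v)-\ell(u)$, and so $\ell$ is affine. Thus $\psi$ is a multiple of some $\pi^\beta$, and (i) applies. By homogeneity only the exponent $\alpha=k-2-\beta$ occurs.

\emph{Part (iii).} If $\alpha\beta=0$, the measure is $\Pol_A$ and Theorem~\ref{thm:full} applies. Suppose $\gamma=\min\{\alpha,\beta\}>0$, and put $w(p,q)=p^{1+\alpha}q^{1+\beta}+p^{1+\beta}q^{1+\alpha}$. The proof of Theorem~\ref{thm:full}(b) applies to this $w$, so Axiom~2 is equivalent to convexity of $A$.

For $q<p$ we have $w(p,2q)\ge2^{1+\gamma}w(p,q)$ and $w(q,q)\le w(p,q)$. So \eqref{eq:merge} follows from
\[
2^{1+\gamma}A(m)>A(d_1)+A(d_2)+A(d_3).
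\]
By continuity this holds for small $d_3$, because $|d_1-d_2|\le d_3$. Hence Axiom~1$^*$, and likewise Axiom~1, holds for every $A$.
\end{proof}

For example, $\sum_{i,j}\pi_i^2\pi_j^2d_\graph(i,j)$ meets every requirement of HO except the functional form. It ranks groups of sizes $(2,2)$ at distance $2$ above groups of sizes $(1,3)$ at distance $3$, by $64$ to $54$. The measure \eqref{eq:HO} with $K=1$ ranks them the other way, by $32$ to $36$.

Some structure such as \eqref{eq:wide} is needed for a classification of this kind. Let $\zeta(p,q)$ be smooth, symmetric and homogeneous of degree three, and let it vanish unless $\max\{p/q,q/p\}\in[2,3]$. Put $w=pq(p+q)+\epsilon\zeta$. For small $\epsilon$, the measure $\sum_{i<j}w(\pi_i,\pi_j)d_\graph(i,j)$ is homothetic and satisfies all the axioms. Indeed, the perturbation is invisible to Axioms~1 and 1$^*$ when $\mu=1/7$. On its support, the derivatives that govern Axioms~2 and 3, namely $2pq+q^2$ and $(p-q)^2$, are positive. Among arbitrary pairwise sums, the solutions therefore form an infinite-dimensional family.

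\section{Conclusion}\label{sec:conclusion}

In networks, the linearity of identification rests on one axiom together with the identification-alienation form. Homotheticity, regularity in group size and the first two axioms play no part in it, and the indivisibility of individuals moves it by at most one person. The functional form, on the other hand, cannot be given up: the measure of HO sits at the end of an arc of measures that satisfy the same axioms.

Two questions remain open. For Axiom~3$(c)$ we have found the optimal growth exponents, but we have not described all the admissible identification functions. And a characterization of \eqref{eq:HO} that assumes no functional form will need new axioms, since Theorem~\ref{thm:ellipse} shows that the present ones do not suffice.

\appendix
\section{Appendix: Proofs}

Lemma~\ref{lem:discrete} is all that Theorem~\ref{thm:main} requires. The other lemmas are used in Section~\ref{sec:discussion}.

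\begin{lemma}\label{lem:discrete}
Let $h:\{0,1,2,\dots\}\to[0,\infty)$ with $h(0)=0$. For $p\ge2$ and $q\ge1$ put
\[
E(p,q)=G_h(p-2,q+1)-G_h(p,q).
\]
Suppose that $E(q+1,q)\ge0$ and $E(q+2,q)\ge0$ for all $q\ge1$. Then:
\begin{itemize}
\item[(a)] there is $A\ge0$ with $An(n-1)\le h(n)\le An(n+1)$ for all $n$;
\item[(b)] $E(p,q)\ge\min\{E(q+1,q),E(q+2,q)\}$ for all $p\ge2$ and $q\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta_n=h(n+1)-h(n)$. Expanding the definition gives
\begin{equation}\label{eq:two}
E(q+1,q)=q\delta_q-(q+1)\delta_{q-1},\qquad E(q+2,q)=(q+1)\delta_q-q\delta_{q+1}.
\end{equation}
So $\delta_n/(n+1)$ is nondecreasing for $n\ge0$, and $\delta_n/n$ is nonincreasing for $n\ge1$. Since $\delta_0=h(1)\ge0$, all $\delta_n$ are nonnegative. The two sequences therefore have a common finite limit $2A\ge0$, and
\[
2An\le\delta_n\le2A(n+1)\qquad(n\ge0).
\]
Summing gives (a).

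For (b), expand again to get
\[
E(p+1,q)-E(p,q)=(q+1)\delta_{p-2}+\delta_q-q\delta_p.
\]
If $p\ge q+2$, put $\rho=\delta_{p-2}/(p-2)$. Then $\delta_q\ge q\rho$ and $\delta_p\le p\rho$, so the difference is at least $\rho(p-2-q)\ge0$. If $2\le p\le q$, then $\delta_{p-2}\le\frac{p-1}{p+1}\delta_p$ and $\delta_q\le\frac qp\delta_p$. So the difference is at most
\[
\delta_p\,\frac{(p-1)(p-q)}{p(p+1)}\le0.
\]
Thus $E(\cdot,q)$ is nonincreasing up to $q+1$ and nondecreasing from $q+2$ on.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $h$ is $(t,c)$-admissible, then $S$ is nondecreasing. Moreover, there are smooth $(t,c)$-admissible functions that converge to $h$ at every continuity point of $S$.
\end{lemma}

\begin{proof}
Monotonicity follows from \eqref{eq:dissolve}. In particular, $h$ is measurable and locally bounded. Admissibility is preserved when $h(\pi)$ is replaced by $h(\lambda\pi)$, and also under averaging. Take $h_j(\pi)=\int h(\pi e^v)\rho_j(v)\,dv$, where $\rho_j$ is a smooth probability density supported in $[-1/j,1/j]$.
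\end{proof}

\begin{lemma}\label{lem:ends}
For $c\in(1,2]$, the exponents $\lo(c)<1<\up(c)$ exist, and they tend to $1$ as $c\downarrow1$. We have $\lo(c)=0$ if and only if $c=2$.

Let $\alpha>0$ be one of these exponents, and put $s=1+\alpha$. Then there are $\xi>0$ and $r<s$ with $D(s,\xi)=D(r,\xi)=0$. If $\alpha=\up$, then $\xi>1$. If $\alpha=\lo$, then $\xi<1$ and $r<1$. In both cases $\xi\to1$ as $c\downarrow1$.
\end{lemma}

\begin{proof}
Write $D(1+\alpha,\xi)=(2+\alpha)c-B_\alpha(\xi)$, where
\[
B_\alpha(\xi)=2+2(1+\alpha)\xi^\alpha-(1+\alpha)\xi-\xi^{1+\alpha}.
\]
The exponent $\alpha$ satisfies Axiom~3$(c)$ exactly when $\Gamma(\alpha):=\sup_{\xi>0}B_\alpha(\xi)/(2+\alpha)$ is at most $c$.

We have $B_\alpha(1)=2+\alpha$, and $B_\alpha\le2$ for $\xi\ge2+2\alpha$. So the supremum can be taken over $\xi\le2+2\alpha$. It follows that $\Gamma$ is continuous on $[0,\infty)$, with $\Gamma(0)=2$ and $\Gamma(1)=1$. Since $B_\alpha'(1)=2(\alpha^2-1)$, we have $\Gamma(\alpha)>1$ for $\alpha\ne1$. Since $B_\alpha(2)=\alpha(2^{1+\alpha}-2)$, we have $\Gamma(\alpha)\to\infty$ as $\alpha\to\infty$. This proves the first paragraph of the lemma, and shows that $\Gamma=c$ at both exponents.

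Let $\alpha>0$ be one of them. The supremum is attained at some $\xi>0$. There $D(s,\xi)=0$, and the first-order condition is
\begin{equation}\label{eq:foc}
\xi^{1-\alpha}+\xi=2\alpha.
\end{equation}

Suppose $\alpha=\up$. For $v\le1$ we have $B_\alpha(v)\le2+(1+\alpha)v-v^{1+\alpha}\le2+\alpha$. Hence $\xi>1$. Also $\xi<2\alpha$, so \eqref{eq:foc} gives $\xi\to1$ as $\alpha\to1$. Now $D(2,\xi)=(\xi-1)^2+3(c-1)>0$, while $D(z,\xi)\to-\infty$ as $z\to-\infty$. So $D(\cdot,\xi)$ has a zero $r<2<s$.

Suppose $\alpha=\lo$. The left side of \eqref{eq:foc} increases with $\xi$ and exceeds $2\alpha$ at $\xi=\alpha$. Hence $\xi<\alpha<1$, and then \eqref{eq:foc} gives $\xi>2\alpha-1$. So $\xi\to1$ as $\alpha\to1$. Combining \eqref{eq:foc} with $D(s,\xi)=0$ yields
\[
(2+\alpha)(c+\xi)=2+2\xi^\alpha+2\xi<2(2+\alpha).
\]
Therefore $D(1,\xi)=2(\xi+c-2)<0$. As $D(0,\xi)=c-1>0$, there is a zero $r\in(0,1)$.
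\end{proof}

\begin{lemma}\label{lem:growth}
Let $h$ be $(1,c)$-admissible. Let $D(r,\xi)=D(s,\xi)=0$ with $r<s$ and $s>0$. Then, for all $q>0$ and $\lambda\ge1$:
\begin{itemize}
\item[(a)] if $\xi>1$, then $S(\lambda q)\le(\xi\lambda)^{s+1}S(q)$;
\item[(b)] if $\xi<1$ and $r<1$, then $S(\lambda q)\ge(\xi\lambda)^{s+1}S(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to treat smooth $h$. Indeed, by Lemma~\ref{lem:smooth} the inequalities then hold whenever $q$ and $\lambda q$ are continuity points of $S$, and monotonicity extends them to all points.

Put $\tau=\log\xi$ and $f(u)=h(e^u)$. By \eqref{eq:R}, the inequality $R(\xi e^u,e^u)\ge0$ reads
\[
Lf(u):=(\xi+c)f'(u)-\tfrac2\xi f'(u+\tau)+f(u+\tau)+(c-2)f(u)\ge0.
\]
Note that $Le^{zu}=D(z,\xi)e^{zu}$.

Let $k(v)$ be the linear combination of $e^{-rv}$ and $e^{-sv}$ with $k(0)=\xi+c$ and $k(\tau)=2/\xi$. It is positive between $0$ and $\tau$, because $e^{rv}k(v)$ is monotone. Define the oriented integral
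\[
F(u)=\int_0^\tau k(v)f(u+v)\,dv.
\]
Integrate by parts twice and use $k''+(r+s)k'+rsk=0$. For every smooth $f$ this gives
\[
F''(u)-(r+s)F'(u)+rsF(u)+Lf(u)=\gamma_0f(u)+\gamma_1f(u+\tau),
\]
with constants $\gamma_0,\gamma_1$ that do not depend on $f$. The left side vanishes for $f=e^{ru}$ and for $f=e^{su}$. Hence $\gamma_0+\gamma_1\xi^r=\gamma_0+\gamma_1\xi^s=0$, and so $\gamma_0=\gamma_1=0$.

For our $f$, it follows that $Y(u)=e^{-su}F(u)$ satisfies
\[
\big(e^{(s-r)u}Y'(u)\big)'=-e^{-ru}Lf(u)\le0.
\]
We claim that $Y'\le0$. If $Y'(u_0)>0$, then $Y'(u)\ge Y'(u_0)e^{(s-r)(u_0-u)}$ for $u\le u_0$. Integrating gives
\[
\limsup_{u\to-\infty}e^{-ru}F(u)<0.
\]
In case (a) this is impossible, since $F\ge0$. In case (b), \eqref{eq:dissolve} gives $h(p)=O(p)$ as $p\to0$. So $F(u)=O(e^u)$, and $e^{-ru}F(u)\to0$ because $r<1$. This proves the claim.

Now put
\[
M(q)=\frac{q\,F(\log q)}{\int_0^\tau k(v)e^{-v}\,dv}.
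\]
This is a weighted average of $S$ over the interval between $q$ and $\xi q$, so it lies between $S(q)$ and $S(\xi q)$. The denominator has the sign of $\tau$. By the claim, $M(q)/q^{s+1}$ is nonincreasing in case (a) and nondecreasing in case (b). In case (a) we obtain
\[
S(\lambda q)\le M(\lambda q)\le(\xi\lambda)^{s+1}M(q/\xi)\le(\xi\lambda)^{s+1}S(q).
\]
In case (b) the same chain holds with all inequalities reversed, provided $\xi\lambda\ge1$. If $\xi\lambda<1$, then (b) follows from the monotonicity of $S$.
\end{proof}

\begin{lemma}\label{lem:homog}
If a measure of the form \eqref{eq:wide} is homothetic, then for each $\lambda>0$ there is $\chi(\lambda)\ge0$ such that $\Pol(\graph,\lambda\mass)=\chi(\lambda)\Pol(\graph,\mass)$ for all networks.
\end{lemma}

\begin{proof}
By homotheticity, $\Pol(\graph,\lambda\mass)=F(\Pol(\graph,\mass))$ for a nondecreasing function $F$ on the range of $\Pol$. Networks with zero link weights show that $F(0)=0$.

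Fix a network $X$. For $\rho\in[0,1]$, let $X_\rho$ be $X$ with all link weights multiplied by $\rho$. By continuity, $\Pol(X_\rho)$ takes every value in $[0,\Pol(X)]$. Form $X_\rho\oplus X_\sigma$ by linking each node of $X_\rho$ to each node of $X_\sigma$, with one fixed weight larger than all distances in $X$. Its polarization is $\Pol(X_\rho)+\Pol(X_\sigma)$ plus a term that does not depend on $\rho$ or $\sigma$. The same is true after the population is scaled by $\lambda$.

Given $a,b\ge0$ with $a+b\le\Pol(X)$, choose $\rho,\sigma,\omega$ such that $X_\rho,X_\sigma,X_\omega$ have polarization $a$, $b$ and $a+b$. Then $X_\rho\oplus X_\sigma$ and $X_\omega\oplus X_0$ are equally polarized, and they remain so after scaling. Hence $F(a)+F(b)=F(a+b)$. Being additive and monotone, $F$ is linear on $[0,\Pol(X)]$. These intervals are nested as $X$ varies, so the slope does not depend on $X$.
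\end{proof}

\end{document}
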